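\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\dv}{div}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of strong solvability for the Navier--Stokes--Fourier
system with slip--inflow boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piasecki and Pokorn\'y constructed steady strong solutions of the compressible
Navier--Stokes--Fourier system near a uniform flow through a cylinder. We give a simpler
proof of their theorem. The density is an integral of the divergence of the velocity along
streamlines, so with the weight $e^{-kx_1}$, $k$ large, its gradient can be absorbed in the
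ordinary estimate for the Lam\'e system. No vorticity equation, Helmholtz decomposition,
effective viscous flux or Galerkin approximation is needed. We also make explicit two
compatibility conditions on the edges, without which no strong solution exists.

\medskip
\noindent\textbf{Keywords.} Steady Navier--Stokes--Fourier system; inflow; slip condition;
strong solution; exponential weight.
\end{abstract}

\section{Introduction}

Let $\Omega=(0,l)\times\Omega_0$, where $\Omega_0\subset\R^2$ is a bounded smooth domain.
The boundary $\Gamma$ has three faces: the inlet $\Gamma_{in}=\{0\}\times\Omega_0$, the outlet
$\Gamma_{out}=\{l\}\times\Omega_0$ and the wall $\Gamma_0=(0,l)\times\partial\Omega_0$.
We seek a velocity $v$, a density $\rho$ and a temperature $\theta$ such that
\begin{equation}\label{main}
\begin{array}{lcl}
\rho v\cdot\nabla v-\dv\bS(\nabla v)+\nabla\pi(\rho,\theta)=\rho f &\mbox{in}&\Omega,\\[2pt]
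\dv(\rho v)=0 &\mbox{in}&\Omega,\\[2pt]
\dv\big(\rho(\frac12|v|^2+e)v\big)
 =\rho f\cdot v+\dv\big(\bS(\nabla v)v-\pi v\big)+\kappa\Delta\theta &\mbox{in}&\Omega,\\[2pt]
(\bS(\nabla v)n)\cdot\tau_i+\alpha v\cdot\tau_i=b_i,\quad i=1,2, &\mbox{on}&\Gamma,\\[2pt]
v\cdot n=d &\mbox{on}&\Gamma,\\[2pt]
\rho=\rho_{in} &\mbox{on}&\Gamma_{in},\\[2pt]
\kappa\partial_n\theta+L(\theta-T_0-T_1)=g &\mbox{on}&\Gamma.
\end{array}
\end{equation}
Here $n$ is the outer normal, $\tau_1,\tau_2$ is an orthonormal tangent frame, smooth on each
closed face, and
$$
\bS(\nabla v)=\mu\big(\nabla v+\nabla^Tv-\tfrac23\dv v\,\mathbf I\big)+\lambda\dv v\,\mathbf I .
$$
The constants $\mu,\kappa,T_0$ are positive and $\lambda\ge0$. The friction $\alpha$ is positive
and Lipschitz (for instance constant) on each closed face. The coefficient $L$ is a positive
constant on the wall and vanishes on the ends $\Gamma_e=\Gamma_{in}\cup\Gamma_{out}$, while
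$d=g=0$ on the wall. As in \cite{PP}, the pressure $\pi(\rho,\theta)$ and the internal energy
$e(\rho,\theta)$ are of class $C^2$ and obey the Maxwell relation
$\rho^2\partial_\rho e=\pi-\theta\partial_\theta\pi$. We write
$$
p_1=\partial_\rho\pi(1,T_0),\qquad p_2=\partial_\theta\pi(1,T_0),\qquad
c_0=\partial_\theta e(1,T_0)
$$
and assume $p_1>0$. In \cite{PP} the number $c_0$ appears as $1+e_2$.

\medskip
\textbf{Known results.}
Strong steady solutions near a state of rest go back to Valli \cite{Va} and Beir\~ao da
Veiga \cite{BdV}, and problems with inflow to Valli and Zaj\k{a}czkowski \cite{VZ}. Kweon and
Kellogg \cite{KK} treated inflow in the $L_p$ setting at small Reynolds number. The barotropic
version of \eqref{main} was solved by Piasecki \cite{P} for arbitrary viscosity, and the full
system by Piasecki and Pokorn\'y \cite{PP}. Related work covers Poiseuille type flows \cite{MP}
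and channels with Dirichlet data for the velocity on the ends \cite{GJZ,Zh,Ya}. We know of no
other proof of the theorem of \cite{PP}.

The obstacle is that $\nabla\rho$ has the same order as $\nabla^2v$ and carries no small
coefficient. In \cite{P,PP} it is overcome in four steps: an elliptic problem for the vorticity,
the Helmholtz decomposition with a div--curl estimate, a bound on the effective viscous flux,
and a damped transport equation. The linearized system is then solved weakly by a Galerkin
method, and the regularity of that solution is proved afterwards.

We replace the four steps by multiplying the velocity by $e^{-kx_1}$, which puts a factor $1/k$
in front of the offending term (Lemmas \ref{lem_tr} and \ref{lem_Lp}). The method of continuity
then gives strong solutions of the linearized system directly. The weight is Bielecki's
classical device for Volterra equations \cite{Bi}; our contribution is to use it in the elliptic
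estimate. A continuity argument for a linearized compressible system appears already
in \cite{Va}. From \cite{P,PP} we keep the energy estimate, the reflection in the ends, the
straightening of streamlines and the contraction in a weaker norm. We parametrize the
streamlines by $x_1$, as in \cite{Ya}.

\medskip
\textbf{Special solution.}
The reference state is $\bar v=(1,0,0)$, $\bar\rho=1$, together with the solution $\bar\theta$ of
\begin{equation}\label{thetabar}
c_0\partial_1\bar\theta-\kappa\Delta\bar\theta=0\ \mbox{ in }\Omega,\qquad
\kappa\partial_n\bar\theta+L(\bar\theta-T_0-T_1)=g\ \mbox{ on }\Gamma
\end{equation}
(see Subsection \ref{sec_special}). The size of the data is
\begin{align*}
D_0={}&\|f\|_{L_p}+\sum_{i=1}^2\|b_i-\alpha\tau_i^{(1)}\|_{W^{1-1/p}_p(\Gamma)}
 +\|d-n^{(1)}\|_{W^{2-1/p}_p(\Gamma)}\\
&+\|\rho_{in}-1\|_{W^1_p(\Gamma_{in})}+\|g\|_{W^{1-1/p}_p(\Gamma)}
 +\|T_1\|_{W^{1-1/p}_p(\Gamma)} .
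\end{align*}
The superscript $(1)$ marks the first component, and spaces on $\Gamma$ are taken face by
face, as in \cite{P}. Throughout, $3<p<\infty$.

The boundary data of a strong solution are linked along the edges
$\Sigma=\{0,l\}\times\partial\Omega_0$. Let $\nu$ be the normal to the wall, and put
$B=\sum_i(b_i-\alpha\tau_i^{(1)})\tau_i$ on $\Gamma$ and $a=n^{(1)}d-1$ on $\Gamma_e$.
For $u=v-\bar v$, conditions $\eqref{main}_{4,5}$ read
\begin{equation}\label{bcu}
(\bS(\nabla u)n+\alpha u)_\tau=B\ \mbox{ on }\Gamma,\qquad
u\cdot\nu=0\ \mbox{ on }\Gamma_0,\qquad u^{(1)}=a\ \mbox{ on }\Gamma_e,
\end{equation}
where the subscript $\tau$ denotes the tangential part. Suppose that
$u\in W^2_p(\Omega)\subset C^1(\overline\Omega)$ satisfies \eqref{bcu}. Then
$\partial_1u\cdot\nu=0$ on $\Gamma_0$, so $\bar v\cdot\bS(\nabla u)\nu=\mu\partial_\nu a$ on
$\Sigma$. This entry of the symmetric matrix $\bS(\nabla u)$ occurs in the slip condition on both
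sides of the edge. Therefore
\begin{equation}\label{comp}
B^{(1)}|_{\Gamma_0}=\mu\,\partial_\nu a+\alpha|_{\Gamma_0}\,a,\qquad
B|_{\Gamma_e}\cdot\nu=\mu\,n^{(1)}|_{\Gamma_e}\,\partial_\nu a\qquad\mbox{on }\Sigma .
\end{equation}

In the following statement $C_P=C_P(\Omega)$ is the Poincar\'e constant from \eqref{poin}.

\begin{tw}\label{thm}
Let $3<p<\infty$, let $\alpha\ge\frac12$ on $\Gamma_{in}$, and let $\kappa$ and $L|_{\Gamma_0}$
exceed $\frac12C_P|c_0|$. There are positive constants $\delta,r_*,C$ with $C\delta\le r_*$ such
that, if $D_0\le\delta$ and the necessary conditions \eqref{comp} hold, then \eqref{main} has a
solution with
\begin{equation}\label{est_main}
\|v-\bar v\|_{W^2_p}+\|\rho-\bar\rho\|_{W^1_p}+\|\theta-\bar\theta\|_{W^2_p}\le CD_0 .
\end{equation}
It is the only solution for which the left-hand side of \eqref{est_main} is at most $r_*$.
\end{tw}

This is Theorem 1 of \cite{PP}, with $CD_0$ as its small bound $E(D_0)$, except that
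\eqref{comp} is not listed there. The conditions are automatic if one reads the boundary spaces
of \cite{PP} as requiring the vector $B$ to be continuous across $\Sigma$ and $d-n^{(1)}$ to
match to first order. Indeed, $B$ is then tangent to $\Sigma$ and $a=\partial_\nu a=0$ on
$\Sigma$. For general data they cannot be dropped. Take $d=n^{(1)}$ and
$b_i=\alpha\tau_i^{(1)}+\epsilon_i$ with constants $\epsilon_i$, and let $x_0\in\Sigma$. The choice
$\epsilon_i=\epsilon\,\tau_i^{(1)}|_{\Gamma_0}(x_0)$ violates \eqref{comp} for every
$\epsilon\ne0$, so no solution with $v\in W^2_p$ exists. Thus Theorem \ref{thm} covers all small
data for which the conclusion of \cite{PP} can hold.

\medskip
\textbf{Notation.}
Spaces with no domain indicated are over $\Omega$. We write $x=(x_1,x')$, $u=(u^{(1)},u')$ and
$$
X=W^2_p\times W^1_p\times W^2_p,\qquad Y=W^1_2\times L_2\times W^1_2,\qquad
V=\{\varphi\in W^1_2:\ \varphi\cdot n=0\mbox{ on }\Gamma\}.
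$$
The weight is $\omega=e^{-kx_1}$ with $k\ge1$. Constants $C$ may depend on $\Omega$, $p$, the
frame, and $\mu,\lambda,\alpha,\kappa,L,T_0,\pi,e$. They do not depend on the data in $D_0$ or
on $k$; constants that depend on $k$ are written $C_k$. The hypotheses of Theorem \ref{thm} on
$\alpha,\kappa,L$ are assumed from now on.

\section{Preliminaries}

\subsection{Auxiliary results}

Besides the Sobolev imbedding and trace theorems, we use the following classical facts.
For (A) and (B) see \cite[Chapter 1]{Gr}.

\smallskip
\noindent\textbf{(A)} The Poincar\'e and interpolation inequalities hold:
\begin{gather}
\|\zeta\|_{W^1_2}^2+\|\zeta\|_{L_2(\Gamma)}^2
 \le C_P\big(\|\nabla\zeta\|_{L_2}^2+\|\zeta\|_{L_2(\Gamma_0)}^2\big),\label{poin}\\
\|\zeta\|_{W^1_p}\le\epsilon\|\zeta\|_{W^2_p}+C(\epsilon)\|\zeta\|_{L_2}
 \qquad(\epsilon>0).\label{interp}
\end{gather}

\noindent\textbf{(B)} The map $\zeta\mapsto(\zeta,\partial_1\zeta)|_{x_1=0}$ sends
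$W^2_p(\{x_1>0\})$ onto $W^{2-1/p}_p(\R^2)\times W^{1-1/p}_p(\R^2)$. By extension and cut-off,
$\zeta$ and $\partial_1\zeta$ can likewise be prescribed on $\Gamma_e$. The even extension of a
$W^{1-1/p}_p$ function on a half-plane belongs to $W^{1-1/p}_p(\R^2)$. So does the odd
extension if the function vanishes on the boundary line.

\smallskip
\noindent\textbf{(C)} Let $Q=(\R/2l\mathbb Z)\times\Omega_0$ be the periodic cylinder, whose
boundary is smooth. Let $\alpha>0$ be Lipschitz on $\partial Q$ and let $L>0$ be constant. For
$F,H\in L_p(Q)$ and $B,h\in W^{1-1/p}_p(\partial Q)$, with $B$ tangential, each of the problems
$$
\begin{array}{ll}
-\dv\bS(\nabla u)=F\ \mbox{ in }Q,\qquad & u\cdot n=0,\quad
 (\bS(\nabla u)n+\alpha u)_\tau=B\ \mbox{ on }\partial Q,\\[2pt]
-\kappa\Delta\eta=H\ \mbox{ in }Q, & \kappa\partial_n\eta+L\eta=h\ \mbox{ on }\partial Q
\end{array}
$$
has exactly one solution in $W^2_p(Q)$.

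\smallskip
Fact (C) is the Lax--Milgram lemma combined with the regularity theory of Agmon, Douglis and
Nirenberg \cite{ADN}. Coercivity follows from the computation in Lemma \ref{lem_coer} below.
The slip conditions are complementing because a bounded solution of the homogeneous principal
problem in a half-space extends by reflection to a bounded entire solution, which is constant.

\medskip
Put
$$
\cL u=\partial_1u-\dv\bS(\nabla u),\qquad \cM\eta=c_0\partial_1\eta-\kappa\Delta\eta .
$$
We pair $\cL$ with the boundary conditions \eqref{bcu}, and $\cM$ with
\begin{equation}\label{bce}
\kappa\partial_n\eta+L\eta=h\quad\mbox{on }\Gamma .
\end{equation}

\begin{lem}\label{lem_coer}
If $u,\eta\in W^2_p$ satisfy \eqref{bcu} and \eqref{bce} with zero data, then
$$
\|u\|_{W^1_2}^2\le C\int_\Omega\cL u\cdot u\,dx,\qquad
\|\eta\|_{W^1_2}^2\le C\int_\Omega\eta\,\cM\eta\,dx .
$$
\end{lem}

\begin{proof}
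Let $I=\int_\Omega\bS(\nabla u):\nabla u\,dx$; the integrand is nonnegative. Since
$\alpha\ge\frac12$ on $\Gamma_{in}$,
$$
\int_\Omega\cL u\cdot u\,dx=I+\int_\Gamma\big(\alpha+\tfrac12n^{(1)}\big)|u|^2\,dS
\ge I+\int_{\Gamma_0}\alpha|u|^2\,dS .
$$
Integrate the identity $\nabla u:\nabla^Tu-(\dv u)^2=\dv(u\cdot\nabla u-u\dv u)$. As $u$ is
tangent to each face, the boundary integrand is
$(u\cdot\nabla u)\cdot n=-(u\cdot\nabla n)\cdot u$, and it vanishes on the flat ends. Hence
$$
I\ge\mu\|\nabla u\|_{L_2}^2+\big(\lambda+\tfrac\mu3\big)\|\dv u\|_{L_2}^2
 -C\|u\|_{L_2(\Gamma_0)}^2 .
$$
With $I\ge0$ and \eqref{poin} this gives, for every $u\in W^2_p\cap V$,
\begin{equation}\label{korn}
\|u\|_{W^1_2}^2\le C\Big(I+\int_{\Gamma_0}\alpha|u|^2\,dS\Big),
\end{equation}
and the first claim follows. The second follows from \eqref{poin}, the assumption on
$\kappa$ and $L$, and
\[
\int_\Omega\eta\,\cM\eta\,dx=\kappa\|\nabla\eta\|_{L_2}^2+\int_{\Gamma_0}L\eta^2\,dS
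+\frac{c_0}2\int_\Gamma n^{(1)}\eta^2\,dS .\qedhere
\]
\end{proof}

To reflect in the ends we must first remove the data there, without disturbing the
impermeability of the wall.

\begin{lem}\label{lem_lift}
Let $\beta\in W^{1-1/p}_p(\Gamma_e;\R^2)$ and $\beta\cdot\nu=0$ on $\Sigma$. Then there is
$\zeta\in W^2_p(\Omega;\R^2)$ with $\partial_1\zeta=\beta$ on $\Gamma_e$ and $\zeta\cdot\nu=0$
on $\Gamma_0$.
\end{lem}

\begin{proof}
Extend $\nu=\nu(x')$ smoothly to $\overline{\Omega}_0$. We first find a scalar
$\zeta_0\in W^2_p$ with $\partial_1\zeta_0=\beta\cdot\nu$ on $\Gamma_e$ and $\zeta_0=0$ on
$\Gamma_0$. A cut-off in $x_1$ separates the two ends. Cut-offs and changes of variables in $x'$
commute with $\partial_1$, so we may localize and take $\Omega_0=\{x_2>0\}$. Using (B), extend
$\beta\cdot\nu$ oddly in $x_2$ and choose a $W^2_p$ function having this extension as its
$x_1$-derivative on the end. Its odd part in $x_2$ is the required $\zeta_0$.

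Now take any $Z\in W^2_p$ with $\partial_1Z=\beta$ on $\Gamma_e$, and set
$\zeta=Z+(\zeta_0-Z\cdot\nu)\nu$.
\end{proof}

\begin{lem}\label{lem_ell}
Let $F,H\in L_p$, $a\in W^{2-1/p}_p(\Gamma_e)$ and $B,h\in W^{1-1/p}_p(\Gamma)$, where $B$ is
tangential and \eqref{comp} holds. Then $\cL u=F$ with \eqref{bcu}, and $\cM\eta=H$ with
\eqref{bce}, are uniquely solvable in $W^2_p$, and
\begin{align}
\|u\|_{W^2_p}&\le C\big(\|F\|_{L_p}+\|a\|_{W^{2-1/p}_p(\Gamma_e)}
 +\|B\|_{W^{1-1/p}_p(\Gamma)}\big),\label{ell_u}\\
\|\eta\|_{W^2_p}&\le C\big(\|H\|_{L_p}+\|h\|_{W^{1-1/p}_p(\Gamma)}\big).\label{ell_e}
\end{align}
\end{lem}

Since \eqref{comp} is necessary, \eqref{ell_u} applies to every $u\in W^2_p$ tangent to the
wall, with $F,a,B$ computed from $u$.

\begin{proof}
We show that $u\mapsto(F,a,B)$ is an isomorphism from
$\{u\in W^2_p:\ u\cdot\nu=0\mbox{ on }\Gamma_0\}$ onto the Banach space of triples satisfying
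\eqref{comp}. It is injective by Lemma \ref{lem_coer}. The term $\partial_1u$ and the friction
term on $\Gamma_e$ define a compact operator between the same spaces; its values satisfy
\eqref{comp} because $u\cdot\nu=0$ on $\Sigma$. By the Fredholm alternative it suffices to prove
bijectivity with these two terms deleted. Injectivity then follows from \eqref{korn}, and it
remains to find a solution.

On $\Gamma_e$ the boundary conditions now read
$$
u^{(1)}=a,\qquad \partial_1u'=\beta:=\mu^{-1}n^{(1)}B'-\nabla_{x'}a .
$$
The second condition in \eqref{comp} says that $\beta\cdot\nu=0$ on $\Sigma$. By (B) and
Lemma \ref{lem_lift}, some $W^2_p$ field tangent to the wall satisfies these two boundary
conditions. After subtracting it we have compatible data with $a=0$ and $B=0$ on $\Gamma_e$.
The first condition in \eqref{comp} now says that $B^{(1)}|_{\Gamma_0}=0$ on $\Sigma$.

Extend $F^{(1)}$ and $B^{(1)}|_{\Gamma_0}$ oddly in $x_1$, extend $F'$, $B'|_{\Gamma_0}$ and
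$\alpha|_{\Gamma_0}$ evenly, and continue with period $2l$. By (B) these are data for (C).
By uniqueness, the solution on $Q$ has $u^{(1)}$ odd and $u'$ even about both $x_1=0$ and
$x_1=l$. Being of class $C^1$, it satisfies $u^{(1)}=0$ and $\partial_1u'=0$ on $\Gamma_e$, as
required.

The scalar problem is treated in the same way. Injectivity holds by Lemma \ref{lem_coer}, with
or without the compact term $c_0\partial_1\eta$, so we delete that term. We remove the Neumann
data on $\Gamma_e$ by (B), extend the remaining data evenly, and apply (C).
\end{proof}

\subsection{The special solution}\label{sec_special}

Problem \eqref{thetabar} says that $\bar\theta-T_0$ solves $\cM\eta=0$ and \eqref{bce} with
$h=g+LT_1$. By Lemma \ref{lem_ell}, $\bar\theta$ exists, is unique, and satisfies
\begin{equation}\label{est_bar}
\|\bar\theta-T_0\|_{W^2_p}\le CD_0 .
\end{equation}
We may therefore linearize around the constant $T_0$.

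\subsection{System for perturbations}

Let $z=(u,\sigma,\eta)=(v-\bar v,\rho-1,\theta-T_0)\in X$. The product and chain rules are valid
in this class. By $\eqref{main}_{1,2}$ and the Maxwell relation, the energy equation may be
replaced by
$$
\rho\,\partial_\theta e\,v\cdot\nabla\theta-\kappa\Delta\theta+\theta\,\partial_\theta\pi\dv v
=\bS(\nabla v):\nabla v .
$$
Thus \eqref{main} is equivalent to
\begin{equation}\label{pert}
\begin{array}{l}
\cL u+\nabla(p_1\sigma+p_2\eta)=F(z):=\rho f+N(z)-\nabla R(z),\\[2pt]
(\bar v+u)\cdot\nabla\sigma+\dv u=G(z),\\[2pt]
\cM\eta+T_0p_2\dv u=H(z),
\end{array}
\end{equation}
together with the boundary conditions
\begin{equation}\label{bc}
\eqref{bcu},\qquad \eqref{bce}\mbox{ with }h=g+LT_1,\qquad
\sigma=\sigma_{in}:=\rho_{in}-1\ \mbox{ on }\Gamma_{in}.
\end{equation}
The nonlinear terms are
\begin{gather*}
N=-(\rho v-\bar v)\cdot\nabla u,\qquad
R=\pi(\rho,\theta)-\pi(1,T_0)-p_1\sigma-p_2\eta,\qquad G=-\sigma\dv u,\\
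H=\bS(\nabla u):\nabla u-(\rho\,\partial_\theta e\,v-c_0\bar v)\cdot\nabla\eta
 -(\theta\,\partial_\theta\pi-T_0p_2)\dv u .
\end{gather*}

Let $z,z_1,z_2$ have $X$-norm at most $r$, with $r$ small; in particular the densities and
temperatures are positive. We claim that, with $C$ independent of $r$,
\begin{equation}\label{nl1}
\|F(z)\|_{L_p}+\|G(z)\|_{W^1_p}+\|H(z)\|_{L_p}\le C\big(\|z\|_X^2+D_0\big)
\end{equation}
and
\begin{multline}\label{nl2}
\|F(z_1)-F(z_2)\|_{V^*}+\|G(z_1)-G(z_2)\|_{L_2}+\|H(z_1)-H(z_2)\|_{L_2}\\
\le C(r+D_0)\|z_1-z_2\|_Y .
\end{multline}
To see this, put $\xi=(u,\nabla u,\sigma,\eta,\nabla\eta)$, so that
$\|\xi\|_{L_\infty}+\|\xi\|_{W^1_p}\le C\|z\|_X$ and $\|\xi\|_{L_2}\le C\|z\|_Y$. Each of
$N,R,G,H$ has the form $P(\xi)$, where $P$ is $C^1$ near $0$, $P(0)=0$ and
$|DP(\xi)|\le C|\xi|$. Indeed, $R$ is a Taylor remainder of a $C^2$ function, and the others are
sums of products of two $C^1$ functions vanishing at $0$. Consequently
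$$
\|P(\xi)\|_{W^1_p}\le C\|z\|_X^2,\qquad
\|P(\xi_1)-P(\xi_2)\|_{L_2}\le Cr\|z_1-z_2\|_Y .
$$
The claims follow, since $\|\nabla\zeta\|_{V^*}\le C\|\zeta\|_{L_2}$ by integration by parts and
$\|\zeta f\|_{V^*}\le C\|\zeta\|_{L_2}\|f\|_{L_3}$ by the imbedding $W^1_2\subset L_6$.

The rest of the proof treats \eqref{pert} with the right-hand sides and the transporting field
frozen. We estimate this linear system in Section \ref{sec_apriori}, solve it in
Section \ref{sec_lin}, and apply Banach's fixed point theorem in Section \ref{sec_proof}.

\subsection{Steady transport equation}

Call a field $w\in W^2_p$ \emph{admissible} if $w\cdot\nu=0$ on $\Gamma_0$ and
$\|w-\bar v\|_{C^1(\overline\Omega)}\le\epsilon_0$. The number $\epsilon_0\le\frac12$ will be
fixed in Lemma \ref{lem_en}. All constants below are uniform over admissible fields, and those
of the next lemma do not depend on $\epsilon_0$.

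\begin{lem}\label{lem_tr}
Let $w$ be admissible, $K\in W^1_p$ and $\sigma_{in}\in W^1_p(\Gamma_{in})$. There is exactly one
$\sigma\in W^1_p$ with $w\cdot\nabla\sigma=K$ in $\Omega$ and $\sigma=\sigma_{in}$ on
$\Gamma_{in}$, and
\begin{equation}\label{tr1}
\|\sigma\|_{W^1_p}\le C\big(\|K\|_{W^1_p}+\|\sigma_{in}\|_{W^1_p(\Gamma_{in})}\big).
\end{equation}
If $\sigma_{in}=0$, then for all $k\ge1$
\begin{equation}\label{tr2}
\|\omega\nabla\sigma\|_{L_p}\le\frac Ck\|\omega\nabla K\|_{L_p}+C\|K\|_{L_p}.
\end{equation}
Moreover, every $\sigma\in W^1_p$ vanishing on $\Gamma_{in}$ satisfies
\begin{equation}\label{tr3}
\|\sigma\|_{L_2}\le C\|w\cdot\nabla\sigma\|_{L_2}.
\end{equation}
\end{lem}

\begin{proof}
We have $w^{(1)}\ge\frac12$. The planar field $w'/w^{(1)}$ is of class $C^1$ and tangent to
$\partial\Omega_0$. Hence its flow with time $x_1$,
$$
\partial_s\psi(s,y)=\frac{w'}{w^{(1)}}\big(s,\psi(s,y)\big),\qquad\psi(0,y)=y,
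$$
exists for $0\le s\le l$ and consists of $C^1$ diffeomorphisms of $\overline\Omega_0$. So
$\Psi(s,y)=(s,\psi(s,y))$ is a $C^1$ diffeomorphism of $\overline\Omega$, and Gronwall's lemma
gives $|\nabla\Psi|+|\nabla\Psi^{-1}|\le C$. Composition with $\Psi$ thus changes the $L_2$,
$L_p$ and $W^1_p$ norms by bounded factors. It leaves $\omega$ unchanged.

Put $\tilde\sigma=\sigma\circ\Psi$ and $\tilde K=(K/w^{(1)})\circ\Psi$. For $\sigma\in W^1_p$ and
$K\in L_p$, the problem is equivalent to $\partial_s\tilde\sigma=\tilde K$,
$\tilde\sigma(0,\cdot)=\sigma_{in}$, that is, to
$$
\tilde\sigma(s,y)=\sigma_{in}(y)+\int_0^s\tilde K(t,y)\,dt .
$$
This formula gives existence, uniqueness, \eqref{tr1} and \eqref{tr3}. If $\sigma_{in}=0$ and
$K\in W^1_p$, then
$$
e^{-ks}\nabla_y\tilde\sigma(s,y)=\int_0^se^{-k(s-t)}\,e^{-kt}\nabla_y\tilde K(t,y)\,dt .
$$
The kernel $e^{-ks}$ has norm $1/k$ in $L_1(0,\infty)$, so Young's inequality for convolutions
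yields $\|\omega\nabla_y\tilde\sigma\|_{L_p}\le k^{-1}\|\omega\nabla_y\tilde K\|_{L_p}$. Together
with $\partial_s\tilde\sigma=\tilde K$, $\omega\le1$ and
$|\nabla\tilde K|\le C(|\nabla K|+|K|)\circ\Psi$, this proves \eqref{tr2}.
\end{proof}

\section{Linearization and a priori bounds}\label{sec_apriori}

For an admissible $w$ and $t\in[0,1]$ consider
\begin{equation}\label{lin}
\begin{array}{l}
\cL u+t\nabla(p_1\sigma+p_2\eta)=F,\\[2pt]
w\cdot\nabla\sigma+\dv u=G,\\[2pt]
\cM\eta+t\,T_0p_2\dv u=H .
\end{array}
\end{equation}
We need the case $t=1$; for $t=0$ the equations for $u$ and $\eta$ are those of
Lemma \ref{lem_ell}. Let $X_0$ be the subspace of $X$ defined by the boundary conditions
\eqref{bc} with $a,B,h,\sigma_{in}$ all zero. The estimates of this section are uniform in $t$.

\subsection{Energy estimate}

\begin{lem}\label{lem_en}
If $\epsilon_0$ is small enough, every solution $z=(u,\sigma,\eta)\in X_0$ of \eqref{lin}
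satisfies
\begin{equation}\label{ene}
\|z\|_Y\le C\big(\|F\|_{V^*}+\|G\|_{L_2}+\|H\|_{L_2}\big).
\end{equation}
\end{lem}

\begin{proof}
Test the first equation with $u$, the third with $\eta/T_0$, and add. The terms containing $p_2$
cancel, leaving
$$
\int_\Omega\Big(\cL u\cdot u+\frac{\eta\,\cM\eta}{T_0}\Big)dx
=\int_\Omega\Big(F\cdot u+\frac{H\eta}{T_0}\Big)dx+tp_1\int_\Omega\sigma\dv u\,dx .
$$
Let $D$ be the sum of the three norms on the right of \eqref{ene}. By the second equation,
$$
\int_\Omega\sigma\dv u\,dx=\int_\Omega\big(G\sigma+\tfrac12\sigma^2\dv w\big)dx
-\frac12\int_{\Gamma_{out}}w^{(1)}\sigma^2\,dS
\le D\|\sigma\|_{L_2}+C\epsilon_0\|\sigma\|_{L_2}^2 ,
$$
and \eqref{tr3} gives $\|\sigma\|_{L_2}\le C(D+\|u\|_{W^1_2})$. Since $0\le tp_1\le p_1$,
Lemma \ref{lem_coer} now yields
$$
\|z\|_Y^2\le C\big(D\|z\|_Y+D^2+\epsilon_0\|z\|_Y^2\big)
$$
with $C$ independent of $\epsilon_0$. Fixing $\epsilon_0$ so that $C\epsilon_0\le\frac12$, we
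obtain \eqref{ene}.
\end{proof}

\subsection{$L_p$ estimate}

The next lemma is the main step.

\begin{lem}\label{lem_Lp}
Every solution $z\in X_0$ of \eqref{lin} with $G=0$ satisfies
\begin{equation}\label{Lp}
\|z\|_X\le C\big(\|F\|_{L_p}+\|H\|_{L_p}\big).
\end{equation}
\end{lem}

\begin{proof}
The field $\omega u$ has zero normal component on $\Gamma$, and the product rule gives
\begin{gather*}
\big(\bS(\nabla(\omega u))n+\alpha\omega u\big)_\tau=\mu(\partial_n\omega)u
 \quad\mbox{on }\Gamma,\\
|\cL(\omega u)-\omega\cL u|+|\nabla^2(\omega u)-\omega\nabla^2u|\le C_k(|u|+|\nabla u|)
 \quad\mbox{in }\Omega .
\end{gather*}
We apply \eqref{ell_u} to $\omega u$ and use the trace theorem:
$$
\|\omega\nabla^2u\|_{L_p}\le C\|\omega\cL u\|_{L_p}+C_k\|u\|_{W^1_p}.
$$
The first constant comes from \eqref{ell_u} alone and does not depend on $k$. Now insert
$\cL u=F-t\nabla(p_1\sigma+p_2\eta)$ and use \eqref{tr2} with $K=-\dv u$. This gives
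$$
\|\omega\nabla^2u\|_{L_p}\le\frac Ck\|\omega\nabla^2u\|_{L_p}
+C_k\big(\|F\|_{L_p}+\|u\|_{W^1_p}+\|\eta\|_{W^1_p}\big).
$$
Fix $k\ge2C$ and absorb the first term on the right. As $\omega\ge e^{-kl}$, the weight can then
be dropped. Adding \eqref{ell_e} for the third equation of \eqref{lin}, we get
$$
\|u\|_{W^2_p}+\|\eta\|_{W^2_p}
\le C\big(\|F\|_{L_p}+\|H\|_{L_p}+\|u\|_{W^1_p}+\|\eta\|_{W^1_p}\big).
$$
By \eqref{interp} the last two norms may be replaced by $L_2$ norms, which \eqref{ene} controls.
Finally, $\|\sigma\|_{W^1_p}\le C\|u\|_{W^2_p}$ by \eqref{tr1}.
\end{proof}

\section{Solution of the linear system}\label{sec_lin}

\begin{lem}\label{lem_lin}
Let $w$ be admissible, $F,H\in L_p$, $G\in W^1_p$, and let \eqref{comp} hold. Then \eqref{lin}
with $t=1$ has exactly one solution $z\in X$ satisfying \eqref{bc}, and
\begin{equation}\label{est_lin}
\|z\|_X\le C\big(\|F\|_{L_p}+\|G\|_{W^1_p}+\|H\|_{L_p}+D_0\big).
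\end{equation}
\end{lem}

\begin{proof}
Uniqueness follows from Lemma \ref{lem_en}. For existence, let $u_0$ solve $\cL u_0=0$ with
\eqref{bcu}, let $\eta_0=\bar\theta-T_0$, and let $\sigma_0$ solve
$w\cdot\nabla\sigma_0=G-\dv u_0$ with $\sigma_0=\sigma_{in}$ on $\Gamma_{in}$. By Lemmas
\ref{lem_ell} and \ref{lem_tr}, $\|(u_0,\sigma_0,\eta_0)\|_X\le C(D_0+\|G\|_{W^1_p})$.
Subtracting this triple changes $F$ and $H$ by terms with the same bound in $L_p$. It reduces the
problem to the case $G=0$, $z\in X_0$.

For $u\in W^2_p$, let $\sigma_u\in W^1_p$ solve $w\cdot\nabla\sigma_u=-\dv u$ with $\sigma_u=0$
on $\Gamma_{in}$. On the Banach space of pairs $(u,\eta)\in W^2_p\times W^2_p$ with zero boundary
data define
$$
\mathcal A_t(u,\eta)=\big(\cL u+t\nabla(p_1\sigma_u+p_2\eta),\ \cM\eta+t\,T_0p_2\dv u\big)
\in L_p\times L_p .
$$
These linear operators are bounded by \eqref{tr1}, and
$\mathcal A_t=(1-t)\mathcal A_0+t\mathcal A_1$. By Lemma \ref{lem_Lp} they are bounded below
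uniformly in $t$. For such a family, the method of continuity \cite[Theorem 5.2]{GT} states that
$\mathcal A_1$ is onto if $\mathcal A_0$ is. The operator $\mathcal A_0$ is onto by
Lemma \ref{lem_ell}. So the reduced problem has a solution, and \eqref{Lp} gives
\eqref{est_lin}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec_proof}

\textbf{Existence.}
Let
$$
\mathcal B=\{z\in X:\ \|z\|_X\le r,\ \ u\cdot\nu=0\mbox{ on }\Gamma_0\},
$$
where $r$ is so small that \eqref{nl1} and \eqref{nl2} hold on $\mathcal B$ and $\bar v+u$ is
admissible for all $z\in\mathcal B$. The set $\mathcal B$ is closed, bounded and convex in the
reflexive space $X$, hence weakly compact. It is therefore closed in $Y$, and complete in the
metric of $Y$.

For $z\in\mathcal B$, let $\Phi(z)$ be the solution given by Lemma \ref{lem_lin} for
$w=\bar v+u$ and the right-hand sides $F(z),G(z),H(z)$. The fixed points of $\Phi$ are exactly
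the solutions of \eqref{pert}, \eqref{bc} with $\|z\|_X\le r$. By \eqref{est_lin} and
\eqref{nl1},
\begin{equation}\label{self}
\|\Phi(z)\|_X\le C_1\big(\|z\|_X^2+D_0\big).
\end{equation}
Thus $\Phi$ maps $\mathcal B$ into itself if $C_1r\le\frac12$ and $C_1D_0\le\frac r2$.

Let $z_1,z_2\in\mathcal B$, and let $\hat\sigma_2$ be the density component of $\Phi(z_2)$. The
difference $\Phi(z_1)-\Phi(z_2)$ lies in $X_0$. It solves \eqref{lin} with $t=1$,
$w=\bar v+u_1$ and the right-hand sides
$$
F(z_1)-F(z_2),\qquad G(z_1)-G(z_2)-(u_1-u_2)\cdot\nabla\hat\sigma_2,\qquad H(z_1)-H(z_2).
$$
The extra term satisfies
$$
\|(u_1-u_2)\cdot\nabla\hat\sigma_2\|_{L_2}\le\|u_1-u_2\|_{L_6}\|\nabla\hat\sigma_2\|_{L_3}
\le Cr\|z_1-z_2\|_Y .
$$
Hence \eqref{ene} and \eqref{nl2} give
$$
\|\Phi(z_1)-\Phi(z_2)\|_Y\le C_2(r+D_0)\|z_1-z_2\|_Y .
$$
Fix $r$, and then $\delta$, so that $C_1r\le\frac12$, $C_1\delta\le\frac r2$ and
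$C_2(r+\delta)<1$. For $D_0\le\delta$, Banach's theorem gives exactly one fixed point
$z\in\mathcal B$, and $(v,\rho,\theta)=(\bar v+u,1+\sigma,T_0+\eta)$ solves \eqref{main}.
By \eqref{self}, $\|z\|_X\le2C_1D_0$. Together with \eqref{est_bar} this proves
\eqref{est_main}.

\medskip
\textbf{Uniqueness.}
Put $r_*=r/2$, and decrease $\delta$ so that the right-hand sides of \eqref{est_main} and
\eqref{est_bar} are at most $r_*$ whenever $D_0\le\delta$. Any solution for which the left-hand
side of \eqref{est_main} is at most $r_*$ then has $\|z\|_X\le r$. It is a fixed point of $\Phi$
in $\mathcal B$, so it coincides with the solution found above. \hfill$\square$

\end{document}
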